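\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathtools}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}[Thm]{Problem}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Syl}{\operatorname{Syl}}

\title{On Gaschütz' theorems\\ for non-abelian normal subgroups}
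\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Two theorems of Gaschütz reduce the existence and the conjugacy of complements of an abelian normal subgroup $N$ of a finite group $G$ to a subgroup $H$ whose index is coprime to $|N|$. We give non-abelian versions of both. If $N$ is a $p$-group of nilpotency class less than $p^2$, then $N$ has a complement in $G$ if and only if it has a complement in $H$ which is stable in the sense of Cartan and Eilenberg. If the class is less than $p$, then the conjugacy classes of complements in $G$ correspond bijectively to the stable classes in $H$. Both bounds are sharp for every prime $p$. We also determine the pairs $H/N\le G/N$ for which Gaschütz' existence theorem needs no assumption on the structure of $N$. The answer contains the theorems of Schur--Zassenhaus and Frobenius.
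\end{abstract}

\section{Introduction}

A basic question about a normal subgroup $N$ of a finite group $G$ is whether it has a \emph{complement}, that is, a subgroup $L$ with $G=NL$ and $N\cap L=1$. One would also like to know the complements up to conjugation. If $|N|$ and $|G:N|$ are coprime, the Schur--Zassenhaus theorem answers both questions. If $N$ is abelian, Gaschütz~\cite{Ga} reduced both to a subgroup of coprime index.

\begin{Thm}[\textsc{Gaschütz}]\label{Ga}
Suppose that $N\le H\le G$, where $N\unlhd G$ is abelian and $\gcd(|N|,|G:H|)=1$.
\begin{enumerate}[(i)]
\item If $H$ splits over $N$, then so does $G$.
\item Two complements $L_1$, $L_2$ of $N$ in $G$ are conjugate if $L_1\cap H$ and $L_2\cap H$ are conjugate in $H$.
\end{enumerate}
\end{Thm}

Gaschütz left open how his theorems generalize to non-abelian $N$. Brandis~\cite{Br} asked for which $N$ the first part remains true as it stands. Sambale~\cite{Sa} showed that it is true if the Sylow subgroups of $N$ are abelian, and false if $\Z(N)\cap N'\ne1$. Aivazidis and Sambale~\cite{AS} then answered Brandis' question in terms of the holomorph of $N$. These results exclude every non-abelian nilpotent group. Yet nilpotent groups are central to the splitting problem, because a minimal supplement of an arbitrary normal subgroup meets it in a nilpotent group. We ask what should replace Theorem~\ref{Ga} for these groups.

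There is a natural necessary condition. Following Cartan and Eilenberg~\cite[Section~XII.9]{CE}, we call a complement $K$ of $N$ in $H$ \emph{stable} if
\[K\cap{}^gH\quad\text{and}\quad{}^gK\cap H\quad\text{are conjugate under $N$ for every $g\in G$.}\]
If $L$ is a complement in $G$, then $L\cap H$ is stable, since $G=NL$. For $H\unlhd G$ of coprime index, the converse follows by applying the Schur--Zassenhaus theorem to $\N_G(K)/K$. This explains the counterexamples with normal $H$ in \cite{AS,Sa}. For instance, in Baer's example $G=\SL(2,3)*C_4$ the complements of $N=Q_8$ in $H=Q_8*C_4$ fall into three classes, which $G$ permutes transitively. For arbitrary $H$ our main result is the following.

\begin{Thm}\label{main}
Suppose that $N\le H\le G$, where $N\unlhd G$ is nilpotent and $\gcd(|N|,|G:H|)=1$. Assume that for every prime $p$ the Sylow $p$-subgroup of $N$ has class less than $p^2$. Then $N$ has a complement in $G$ if and only if $N$ has a stable complement in $H$.
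\end{Thm}

The complement found in Theorem~\ref{main} need not contain the given one. Under a smaller bound it does, and the second part of Theorem~\ref{Ga} carries over without change.

\begin{Thm}\label{bij}
In the situation of Theorem~\ref{main}, assume that for every prime $p$ the Sylow $p$-subgroup of $N$ has class less than $p$. Then $L\mapsto L\cap H$ induces a bijection from the conjugacy classes of complements of $N$ in $G$ to the conjugacy classes of stable complements of $N$ in $H$.
\end{Thm}

For abelian $N$ this is Theorem~\ref{Ga} together with the stable element theorem for $\coh^1$. The closest non-abelian results known to us restrict $G$ rather than $N$. Losey and Stonehewer~\cite{LS} proved conjugacy theorems for nilpotent $N$ in solvable groups $G$, for example when $G/N$ is nilpotent, and they showed that some restriction is needed. Burkhart~\cite{Bu1,Bu2} has results for supersolvable and for prosolvable groups. Theorems~\ref{main} and~\ref{bij} allow arbitrary quotients $G/N$, and their bounds cannot be improved.

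\begin{Thm}\label{sharp}
For every prime $p$, each of the following occurs in some solvable group $G$ with a normal $p$-subgroup $N$ and $H\in\Syl_p(G)$:
\begin{enumerate}[(i)]
\item $N$ has class $p^2$ and a stable complement in $H$, but no complement in $G$.
\item $N$ has class $p$ and a stable complement in $H$ which lies in no complement in $G$.
\item $N$ has class $p$ and two non-conjugate complements in $G$ with the same intersection with $H$.
\end{enumerate}
\end{Thm}

Our last theorem answers the question dual to that of Brandis. Here the quotient is fixed and $N$ is arbitrary.

\begin{Thm}\label{dual}
Let $Q_0\le Q$ be finite groups and let $\pi$ be a set of primes. Consider all finite groups $N\le H\le G$ with $N\unlhd G$, $G/N=Q$ and $H/N=Q_0$. The following are equivalent:
\begin{enumerate}[(1)]
\item The index $|Q:Q_0|$ and the orders $|Q_0\cap{}^xQ_0|$ for $x\in Q\setminus Q_0$ are $\pi'$-numbers.
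\item Whenever $N$ is a $\pi$-group, every complement of $N$ in $H$ lies in a complement of $N$ in $G$.
\item Whenever $N$ is a $p$-group with $p\in\pi$ and $H$ splits over $N$, also $G$ splits over $N$.
\end{enumerate}
\end{Thm}

The case $Q_0=1$ is the existence part of the Schur--Zassenhaus theorem. If $Q_0$ is a Frobenius complement in $Q$, then (2) for $G=Q_0\times Q$ extends the identity of $Q_0$ to a homomorphism $Q\to Q_0$, whose kernel is the Frobenius kernel. Both classical theorems enter our proof. The classification of finite simple groups is used only for non-solvable $N$ in Theorem~\ref{dual}.

The positive results are proved in Section~\ref{sec2}. A stable complement allows us to replace $N$ by a free nilpotent pro-$p$ group with a basis permuted by a Sylow $p$-subgroup of $G/N$. The numbers $p$ and $p^2$ then come from the cohomology of free Lie algebras. Section~\ref{sec3} contains the counterexamples.

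\section{On the construction and conjugacy of complements}\label{sec2}

We write ${}^gx=gxg^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The lower central series of $F$ is $F=\gamma_1(F)\ge\gamma_2(F)\ge\ldots$, and $\ZZ_p$ is the ring of $p$-adic integers. Conjugate complements of $N$ are always conjugate under $N$. If a finite group $A$ acts on a group $U$, a \emph{cocycle} is a map $z\colon A\to U$ with $z(xy)=z(x)\,{}^xz(y)$. It is a \emph{coboundary} if $z(x)=u^{-1}\,{}^xu$ for some $u\in U$. We need three standard facts (see \cite[Section~XII.10]{CE} and \cite[Section~I.5]{SeGC}).
\begin{enumerate}[(C1)]
\item Let $W$ be a $\ZZ_pA$-module, $i\ge1$ and $B\le A$ of index prime to $p$. Then restriction maps $\coh^i(A,W)$ isomorphically onto the stable elements of $\coh^i(B,W)$.
\item If $U$ has a finite $A$-invariant central series whose factors have trivial $\coh^1$, then every cocycle $A\to U$ is a coboundary. Equivalently, all complements of $U$ in $U\rtimes A$ are conjugate.
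\item Let $Z\le\Z(U)$ be $A$-invariant. A cocycle $A\to U/Z$ lifts to $U$ if and only if its obstruction class in $\coh^2(A,Z)$ vanishes. This class is natural in the pair $(U,Z)$.
\end{enumerate}

Fix a prime $p$. For a free $\ZZ_p$-module $V$ of finite rank, let $T=\bigoplus_kT^k$ be the tensor algebra of $V$ and let $\LL=\bigoplus_k\LL^k\subseteq T$ be the free Lie algebra on $V$. The last part of the following lemma rests on an integral version of an exact sequence found by Erdmann and Schocker~\cite{ES} over fields. As in their work, we use operators from Solomon's descent algebra.

\begin{Lem}\label{lie}
Let a finite group $A$ act linearly on $V$ such that a Sylow $p$-subgroup permutes a basis of $V$. Let $k\ge1$. Then
\begin{enumerate}[(i)]
\item $\coh^1(A,T^k)=0$,
\item $\coh^1(A,\LL^k)=0$ if $p\nmid k$,
\item $\coh^1(A,T^k/\LL^k)=0$ if $p^2\nmid k$.
\end{enumerate}
\end{Lem}
\begin{proof}
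By (C1), we may assume that $A$ itself permutes a basis. A \emph{$p$-permutation module} is a direct summand of a permutation $\ZZ_pA$-module of finite rank. Such a module has trivial $\coh^1$ by Shapiro's lemma, because $\Hom(B,\ZZ_p)=0$ for $B\le A$. Its symmetric powers are again $p$-permutation modules. We show that the three modules in question are of this kind.

This is clear for $T^k$. By the Dynkin--Specht--Wever theorem, the bracketing map $T^k\to\LL^k$ is multiplication by $k$ on $\LL^k$. Hence $\LL^k$ is a direct summand of the module $T^k$ if $p\nmid k$. It remains to treat $T^k/\LL^k$ for $k=pm$ with $p\nmid m$.

Filter $T^k$ by the spans of the products of at most $j$ homogeneous Lie elements, where $j=1,\ldots,k$. The first term is $\LL^k$. By the Poincaré--Birkhoff--Witt theorem, the $j$-th factor is the direct sum of the modules
\[S^\lambda=\bigotimes_i\mathrm{Sym}^{a_i}(\LL^i),\]
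where $\lambda=(\lambda_1,\ldots,\lambda_j)$ runs through the partitions of $k$ with $j$ parts and $a_i$ is the multiplicity of $i$ in $\lambda$.

Let $\Delta\colon T\to T\otimes T$ be the algebra homomorphism with $\Delta(l)=l\otimes1+1\otimes l$ for $l\in\LL$. For $0<a<k$ define $\delta_a\colon T^k\to T^k$ by applying $\Delta$, projecting to $T^a\otimes T^{k-a}$ and multiplying. This map commutes with $A$. If $l_i\in\LL^{\lambda_i}$, then
\[\delta_a(l_1\ldots l_j)=\sum_I\ \prod_{i\in I}l_i\prod_{i\notin I}l_i,\]
where $I$ runs through the subsets of $\{1,\ldots,j\}$ with $\sum_{i\in I}\lambda_i=a$. Thus $\delta_a$ preserves the filtration. It acts on $S^\lambda$ as multiplication by the coefficient of $t^a$ in $f_\lambda=\prod_i(1+t^{\lambda_i})$. Consequently,
\[\delta=\prod_{a=1}^{k-1}(1-\delta_a^{p-1})\]
acts on $S^\lambda$ as an integer. This integer is $1$ modulo $p$ if $f_\lambda\equiv1+t^k\pmod p$, and $0$ modulo $p$ otherwise.

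Merging $p$ equal parts of $\lambda$ into one part does not change $f_\lambda$ modulo $p$. By repeating this step we reach a partition $\mu$ in which all multiplicities are less than $p$. If $a$ is the smallest part of $\mu$, then the coefficient of $t^a$ in $f_\mu$ is not divisible by $p$. Hence $f_\lambda\equiv1+t^k$ if and only if $\mu=(k)$. In this case every part of $\lambda$ has the form $k/p^i$. So the congruence holds precisely for $\lambda=(k)$ and $\lambda=(m,\ldots,m)$.

The $p$-adic limit $\epsilon=\lim_n\delta^{n!}$ is an idempotent $A$-endomorphism of $T^k$ which preserves the filtration. It acts as the identity on $\LL^k$ and on $\mathrm{Sym}^p(\LL^m)$, and as zero on all other $S^\lambda$. Therefore
\[T^k/\LL^k\cong\epsilon T^k/\LL^k\oplus(1-\epsilon)T^k\cong\mathrm{Sym}^p(\LL^m)\oplus(1-\epsilon)T^k.\]
Both summands are $p$-permutation modules, since $p\nmid m$.
\end{proof}

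Now let $F$ be a free group with finite basis $Y$. For $c\ge0$ let
\[F_c=\varprojlim_e F/\gamma_{c+1}(F)F^{p^e}\]
be the free nilpotent pro-$p$ group of class $c$ on $Y$. Take $V$ with basis $\{X_y:y\in Y\}$, and put $J=\bigoplus_{k\ge1}T^k$, $R_c=T/J^{c+1}$ and $U_c=1+J/J^{c+1}$. By the theorems of Magnus and Witt, $y\mapsto1+X_y$ embeds $F_c$ in the group $U_c$. Moreover, it embeds the first of the central extensions
\begin{equation}\label{magnus}
1\to\LL^c\to F_c\to F_{c-1}\to1,\qquad 1\to T^c\to U_c\to U_{c-1}\to1
\end{equation}
in the second. (See \cite[Part~I, Chapter~IV]{SeLie} for the discrete version; pro-$p$ completion is exact on finitely generated nilpotent groups.) The ring $R_c$ is the quotient of $\ZZ_pF$ by the $(c+1)$-th power of the augmentation ideal. So every automorphism of $F$ acts on all these objects. Its action on $\LL^c$ and $T^c$ is induced by the action on $F_1\cong V$.

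\begin{Lem}\label{lift}
Let a finite $p$-group $P$ act on $F$ by permuting $Y$. If $p^2\nmid c$, then every cocycle $P\to F_{c-1}$ lifts to a cocycle $P\to F_c$.
\end{Lem}
\begin{proof}
By Lemma~\ref{lie}(i) and (C2), the cocycle becomes a coboundary in $U_{c-1}$. Hence it lifts to $U_c$. By (C3) and \eqref{magnus}, its obstruction class lies in the kernel of $\coh^2(P,\LL^c)\to\coh^2(P,T^c)$. This kernel is an image of $\coh^1(P,T^c/\LL^c)$, which is trivial by Lemma~\ref{lie}(iii).
\end{proof}

If $F$ is a normal subgroup of finite index in a group $\Pi$, we put $\Pi_c=\varprojlim_e\Pi/\gamma_{c+1}(F)F^{p^e}$. Then $F_c\unlhd\Pi_c$ and $\Pi_c/F_c=\Pi/F$.

\begin{Prop}\label{free}
Let $F$ be a free normal subgroup of finite rank and finite index in $\Pi$. Suppose that some $P\le\Pi$ maps isomorphically onto a Sylow $p$-subgroup of $\Pi/F$ and permutes a basis of $F$. Let $N$ be a normal $p$-subgroup of a finite group $G$. Let $\theta\colon\Pi\to G$ be a homomorphism with $\theta(F)\le N$ which induces an isomorphism $\Pi/F\to G/N$.
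\begin{enumerate}[(i)]
\item If $N$ has class less than $p^2$, then $N$ has a complement in $G$.
\item If $N$ has class less than $p$, then some complement of $N$ in $G$ contains an $N$-conjugate of $\theta(S)$ for every finite subgroup $S\le\Pi$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $Q=\Pi/F$. We show by induction that $\Pi_c$ splits over $F_c$ for $c<p^2$. The case $c=0$ is trivial. Given a complement of $F_{c-1}$ in $\Pi_{c-1}$, let $E$ be its preimage in $\Pi_c$. Then $E/\LL^c\cong Q$. The part of the complement inside $F_{c-1}\rtimes P$ is given by a cocycle $P\to F_{c-1}$. By Lemma~\ref{lift}, the class of $E$ in $\coh^2(Q,\LL^c)$ restricts to zero on $P$. Hence $E$ splits over $\LL^c$ by (C1), and any complement of $\LL^c$ in $E$ is a complement of $F_c$ in $\Pi_c$.

Now let $c<p^2$ be the class of $N$, and let $L$ be a complement of $F_c$ in $\Pi_c$. Since $\theta$ is trivial on $\gamma_{c+1}(F)F^{p^e}$ for large $e$, it induces a homomorphism $\Pi_c\to G$. The image of $L$ is a complement of $N$. This proves (i).

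Suppose that $c<p$, and let $S\le\Pi$ be finite. Then $S\cap F=1$, so $S$ embeds in $Q$ and in $\Pi_c$. Both $S$ and $L\cap F_cS$ are complements of $F_c$ in $F_cS$. A Sylow $p$-subgroup of $S$ is conjugate in $Q$ to a subgroup of $P$, and therefore permutes a basis of $V$. By Lemma~\ref{lie}(ii) and (C2), the two complements are conjugate under $F_c$. This gives (ii).
\end{proof}

It remains to obtain such a group $\Pi$ from a stable complement.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{bij}]
Let $Q=G/N$ and $Q_0=H/N$. The group $G$ is the fiber product over $Q$ of the groups $G/\pcore_{p'}(N)$, where $p$ divides $|N|$. Hence complements of $N$ correspond to tuples of complements in these quotients. This correspondence respects conjugation and intersection with subgroups containing $N$. So we may assume that $N$ is a $p$-group and $p\nmid|G:H|$.

Let $K$ be a stable complement of $N$ in $H$. Let $\Gamma$ be the directed graph with vertex set $G/H$ and one arrow for each ordered pair of distinct vertices. We construct a covering of $\Gamma$ with vertex set $G/K$. Note that $N$ acts regularly on each fiber of $G/K\to G/H$.

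Every $G$-orbit of arrows of $\Gamma$ contains an arrow $(H,gH)$. By stability we may multiply $g$ on the left by an element of $N$ to achieve $K\cap{}^gH={}^gK\cap H$. Then the stabilizer $K\cap{}^gK$ of $(K,gK)$ is a complement of $N$ in the stabilizer $H\cap{}^gH$ of $(H,gH)$. Thus the $G$-orbit of $(K,gK)$ contains exactly one $N$-orbit above each arrow in the orbit of $(H,gH)$. Such an $N$-orbit is a bijection between two fibers. Choose one orbit of pairs in this way for each orbit of arrows. These pairs are the arrows of a $G$-invariant covering $\tilde\Gamma$ of $\Gamma$, which need not be connected.

Let $\omega$ be the vertex $H$. Let $\Pi$ consist of the pairs $(w,q)$, where $q\in Q$ and $w$ is a homotopy class of paths from $\omega$ to $q\omega$ in $\Gamma$. Paths may use arrows in either direction. With the product
\[(w,q)(w',q')=(w\cdot q(w'),qq'),\]
$\Pi$ is a group, and $\Pi\to Q$ is surjective with kernel $F=\pi_1(\Gamma,\omega)$. The lift of $w$ to $\tilde\Gamma$ starting at $K$ ends at $gK$ for a unique $g$ in the coset $q$. Put $\theta(w,q)=g$. If $\theta(w',q')=g'$, then the lift of $q(w')$ starting at $gK$ ends at $gg'K$. So $\theta\colon\Pi\to G$ is a homomorphism inducing the identity on $Q$.

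The constant path embeds $Q_0$ in $\Pi$, and $\theta(Q_0)=K$. The arrows starting at $\omega$ form a $Q_0$-invariant spanning tree of $\Gamma$. The remaining arrows define a basis of $F$, which is permuted by $Q_0$. Since $Q_0$ contains a Sylow $p$-subgroup of $Q$, Proposition~\ref{free} applies. Part (i) proves Theorem~\ref{main}. Part (ii) with $S=Q_0$ proves that the map in Theorem~\ref{bij} is surjective.

For injectivity, let $L_1$, $L_2$ be complements of $N$ in $G$ with $L_1\cap H=L_2\cap H=:K$. This time let $\Pi=L_1*_KL_2$ be the amalgamated product, with the natural map $\theta\colon\Pi\to G$. Let $\sigma_i\colon Q\to L_i\le\Pi$ be the natural isomorphisms. The kernel $F$ of $\Pi\to Q$ acts freely on the Bass--Serre tree of $\Pi$. The quotient graph has two vertices and edge set $Q/Q_0$. Hence $F$ is free on the elements $\sigma_1(q)\sigma_2(q)^{-1}$, one for each coset $qQ_0\ne Q_0$. These elements are permuted by $K$. By Proposition~\ref{free}(ii), $L_1$ and $L_2$ are conjugate to the same complement.
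\end{proof}

Stability can be expressed through normalizers of $p$-subgroups. This turns Theorem~\ref{main} into a $p$-local splitting criterion.

\begin{Cor}\label{local}
Let $N$ be a normal $p$-subgroup of $G$ of class less than $p^2$, and let $P\in\Syl_p(G)$. Then $N$ has a complement in $G$ if and only if $N$ has a complement $K$ in $P$ such that $\N_G(NS)=N\N_G(S)$ for all $S\le K$.
\end{Cor}
\begin{proof}
If $L$ is a complement in $G$, then $K=L\cap P$ has this property. Conversely, suppose that $K$ has it. Let $g\in G$ and $R=P\cap{}^{g^{-1}}P$. By Alperin's fusion theorem~\cite{Al}, we can write $g=x_n\ldots x_1$ such that $x_i\in\N_G(R_i)$ and ${}^{x_{i-1}\ldots x_1}R\le R_i\le P$ for suitable subgroups $R_i$. By hypothesis, $x_i$ maps $K\cap R_i$ to an $N$-conjugate of itself. By induction on $n$, it follows that ${}^g(K\cap R)={}^gK\cap P$ is $N$-conjugate to $K\cap{}^gR=K\cap{}^gP$. So $K$ is stable.
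\end{proof}

\begin{Cor}
Let $N\unlhd G$ be nilpotent such that its Sylow $p$-subgroup has class less than $p$ for every $p$. Then two complements of $N$ in $G$ are conjugate if their Sylow $p$-subgroups are conjugate in $G$ for every $p$.
\end{Cor}
\begin{proof}
As above, we may assume that $N$ is a $p$-group. After conjugation, the complements share a Sylow $p$-subgroup $S$. Apply Theorem~\ref{bij} with $H=NS$.
\end{proof}

In combination with Sambale's theorem we also reach non-nilpotent groups. The next result shows in particular that the conclusion of Theorem~\ref{main} holds for every metabelian group $N$.

\begin{Cor}
Let $M\le N\le H\le G$ with $M,N\unlhd G$ and $\gcd(|N|,|G:H|)=1$. Suppose that $M$ has abelian Sylow subgroups, and that $N/M$ is nilpotent with Sylow $p$-subgroup of class less than $p$ for every $p$. If $N$ has a complement $K$ in $H$ such that $KM/M$ is stable in $G/M$, then $N$ has a complement in $G$.
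\end{Cor}
\begin{proof}
By Theorem~\ref{bij}, $KM/M$ lies in a complement $L/M$ of $N/M$ in $G/M$. Now $K$ is a complement of $M$ in $KM$, and $|L:KM|=|G:H|$. By \cite[Theorem~2]{Sa}, Theorem~\ref{Ga}(i) holds for $M$. Hence $M$ has a complement in $L$, and this is a complement of $N$ in $G$.
\end{proof}

We turn to arbitrary normal subgroups. The implication (1)$\Rightarrow$(2) of Theorem~\ref{dual} is the case $\Omega=Q/Q_0$ of the following proposition. Intransitive actions are needed for the induction.

\begin{Prop}\label{all}
Let $N$ be a normal $\pi$-subgroup of a finite group $G$. Suppose that $Q=G/N$ acts on a finite set $\Omega$ such that every element whose order is a prime in $\pi$ has exactly one fixed point. For each $\omega$ in a set of orbit representatives, let $K_\omega$ be a complement of $N$ in the stabilizer $G_\omega$. Then some complement of $N$ in $G$ contains an $N$-conjugate of each $K_\omega$.
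\end{Prop}
\begin{proof}
Let $S\ne1$ be a $\pi$-subgroup of $Q$. Every $x\in S\setminus\{1\}$ has exactly one fixed point, namely that of a power of prime order. Counting fixed points gives
\[1-\frac1{|S|}=\sum_\omega\Bigl(1-\frac1{|S_\omega|}\Bigr),\]
where $\omega$ runs through representatives of the $S$-orbits. Each non-zero summand is at least $1/2$. Hence $S$ has a fixed point, which is unique. In particular:
\begin{enumerate}
\item[($*$)] If $E\le Q$ and $p\in\pi$ divides $|E|$, then the points $\omega$ with $p\mid|E_\omega|$ are the fixed points of the Sylow $p$-subgroups of $E$. They form a single $E$-orbit.
\end{enumerate}

We use induction on $|G|$. Suppose that $1<M<N$ with $M\unlhd G$. Induction provides a complement $L/M$ of $N/M$ in $G/M$ such that $K_\omega\le L$ for all representatives $\omega$, after conjugating the $K_\omega$. A second application, to $M\unlhd L$, proves the claim. So let $N$ be a minimal normal subgroup.

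\textbf{Case~1:} $N$ is an abelian $p$-group.\\
By the Schur--Zassenhaus theorem, we may assume that $p$ divides $|Q|$, and we may ignore all $\omega$ with $p\nmid|Q_\omega|$. By ($*$), one representative $\omega$ remains, and $p\nmid|Q:Q_\omega|$. The groups $Q_\omega\cap{}^xQ_\omega$ with $x\notin Q_\omega$ are $p'$-groups. Hence restriction $\coh^i(Q,N)\to\coh^i(Q_\omega,N)$ is bijective for $i\ge1$ by (C1). Injectivity for $i=2$ gives a complement. Surjectivity for $i=1$ gives one which contains a conjugate of $K_\omega$.

\textbf{Case~2:} $N=S_1\times\ldots\times S_k$ with non-abelian simple groups $S_i$ and $k\ge2$.\\
Let $G_i=\N_G(S_i)$ and $N_i=\prod_{j\ne i}S_j$. For $K\le G$ put $K^{(i)}=(K\cap G_i)N_i/N_i$. We use the non-abelian form of Shapiro's lemma due to Gross and Kovács~\cite{GK}. Let $N\le E\le G$, and let $i$ run through representatives of the $E$-orbits on the factors. Then $K\mapsto(K^{(i)})_i$ induces a bijection from the classes of complements of $N$ in $E$ to the tuples of classes of complements of $N/N_i$ in $(E\cap G_i)/N_i$. (The case of several orbits follows from the transitive case by taking fiber products.)

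By conjugation, we define $K_\omega$ up to $N$-conjugacy for all $\omega\in\Omega$. Apply induction to $N/N_1\unlhd G_1/N_1$, and then the bijection for $E=G$. This yields a complement $L$ of $N$ in $G$ such that $L^{(1)}$ contains an $N$-conjugate of $K_\omega^{(1)}$ for all $\omega\in\Omega$. Since $L$ permutes the factors transitively, the same holds for every $i$ in place of $1$. Now the bijection for $E=G_\omega$ shows that $L\cap G_\omega$ is conjugate to $K_\omega$.

\textbf{Case~3:} $N$ is non-abelian simple.\\
Let $W=\pcore^\pi(\C_G(N))\unlhd G$. Then $W\cap N=1$, and $W$ has no non-trivial $\pi$-quotient. For $x\in W\setminus W_\omega$ the group $W_\omega\cap{}^xW_\omega$ is a $\pi'$-group, so it lies in $\pcore^\pi(W_\omega)$. By the Frobenius--Wielandt theorem~\cite[Satz~V.7.5]{Hu}, this condition implies that $W_\omega/\pcore^\pi(W_\omega)$ is a quotient of $W$. Hence every homomorphism $W_\omega\to N$ is trivial. As $K_\omega\cap NW$ is a complement of $N$ in $N\times W_\omega$, we get $K_\omega\cap NW=W_\omega$. Thus $K_\omega W/W$ is a complement of $NW/W$ in $G_\omega W/W$.

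The action of $G/NW$ on the set of $W$-orbits satisfies our hypothesis. Indeed, let $E/NW$ have prime order $p\in\pi$. Then $E$ fixes the orbit $W\omega$ if and only if $E=E_\omega W$. By ($*$), this holds if and only if $p$ divides $|E_\omega/N|$. These points form a single $E$-orbit, which is then a single $W$-orbit. If $W\ne1$, we can therefore apply induction to $G/W$ and take the preimage of the resulting complement.

Finally let $W=1$. By the classification of finite simple groups, every prime divisor of $|\Out(N)'|$ divides $|N|$. In fact, $\Out(N)$ is abelian unless $N$ is of Lie type. In that case the group of outer diagonal automorphisms involves only primes dividing $|N|$. The quotient by it is abelian or, in type $D_4$, the product of a cyclic group and the symmetric group of degree $3$ (see \cite[Theorem~2.5.12]{GLS}). Since $\C_G(N)$ is a $\pi$-group, so is $Q'$. Hence $Q$ has a normal Hall $\pi$-subgroup $S$. If $S=1$, the Schur--Zassenhaus theorem applies. Otherwise the unique fixed point $\omega$ of $S$ is fixed by $Q$, and $K_\omega$ is a complement of $N$ in $G$. All other stabilizers in $Q$ are $\pi'$-groups. So the conjugacy part of the Schur--Zassenhaus theorem completes the proof.
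\end{proof}

\section{Some counterexamples}\label{sec3}

We keep the notation $F_c\le U_c\subseteq R_c$ for a free group $F$ with basis $Y$. All congruences are modulo $p$. For $v\in R_c$, let $\bar v$ be its image in the quotient of $R_c$ in which the $X_y$ commute. For $S\subseteq Y$ with $|S|\le c$, let $m_S(v)$ be the coefficient of $\prod_{y\in S}X_y$ in $\bar v$. Then
\begin{equation}\label{prod}
m_S(vv')=\sum_{Z\subseteq S}m_Z(v)\,m_{S\setminus Z}(v').
\end{equation}
If $u\in F_c$ has exponent sum $u_y\in\ZZ_p$ in $y$, then $\bar u=\prod_y(1+X_y)^{u_y}$. Hence
\begin{equation}\label{grp}
m_S(u)=\prod_{y\in S}u_y.
\end{equation}
Suppose that a group $C$ of order $p$ permutes $Y$, and that $S\ne\varnothing$ is a union of regular $C$-orbits. The number $m_S(w)$ is the sum of the coefficients in $w$ of all orderings of $S$, and $C$ fixes no ordering. Therefore
\begin{equation}\label{fix}
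m_S(w)\equiv0\quad\text{if $w\in R_c$ is fixed by $C$.}
\end{equation}
The same formulas hold in $R_c/pR_c$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
It suffices to find examples of class at most $p^2$ or $p$ respectively, since Theorems~\ref{main} and~\ref{bij} exclude smaller classes. Fix a prime $\ell\equiv1\pmod p$.

Let $D_1$, $D_2$ have order $\ell$, and let $P=P_1\times P_2$ with $|P_1|=|P_2|=p$. Let $P_i$ act trivially on $D_i$ and faithfully on $D_{3-i}$. Put
\[\Pi=(D_1*D_2)\rtimes P,\qquad A_i=D_iP,\qquad F=[D_1,D_2].\]
Then $\Pi=\langle A_1,A_2\rangle$, and $Q=\Pi/F$ is the direct product of two Frobenius groups of order $\ell p$. The group $F$ is free on the set $Y$ of commutators $[a,b]$ with $1\ne a\in D_1$ and $1\ne b\in D_2$. The group $P$ permutes $Y$ semiregularly. For $d\in D_1$ we have ${}^d[a,b]=[da,b][d,b]^{-1}$. So the sum of the elements of $D_1$ annihilates $V$. By symmetry, neither $D_1$ nor $D_2$ has a non-zero fixed point on $V/pV$.

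For $c,e\ge1$ let $G=\Pi/\gamma_{c+1}(F)F^{p^e}$. Let $N$ be the image of $F$ in $G$, and let $H=NP\in\Syl_p(G)$. The complement $P$ of $N$ in $H$ is stable. To see this, it suffices to consider the coset representatives $g=d_1d_2\ne1$ with $d_i\in D_i$. If $g\in D_i$, then $H\cap{}^gH=NP_i$ and $g$ centralizes $P_i$. Otherwise $H\cap{}^gH=N$.

(i) Let $c=p^2$, and suppose that $G$ splits over $N$ for every $e$. An inverse limit of non-empty finite sets is non-empty. So there is a homomorphism $\sigma\colon Q\to\Pi_c$ which lifts the identity of $Q$. For $x\in A_i$ write $\sigma(xF)=z_i(x)x$. Then $z_i\colon A_i\to F_c$ is a cocycle, and $z_1=z_2$ on $P$. By Lemma~\ref{lie}(i) and (C2), applied first to $V$ and then to $U_c$, there are $u_i\in F_c$ and $v_i\in U_c$ with
\begin{equation}\label{cob}
u_i\,z_i(x)\,{}^xu_i^{-1}=v_i^{-1}\,{}^xv_i\in F_c'\qquad(x\in A_i).
\end{equation}
In particular, $\bar v_i$ is fixed by $A_i$.

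Let $O\subseteq Y$ be a $P$-orbit, so that $|O|=c$. We claim that $m_O(v_i)\equiv0$. Write $v=v_i$ and $C=P_i=\langle g\rangle$. Let $S\subseteq O$ be a $C$-orbit and $S'=O\setminus S$. The claim follows from the next two steps.

\textbf{Step~1:} $m_O(v)\equiv m_S(v)\,m_{S'}(v)$.\\
Let $R'$ be the quotient of $R_c$ by the relations $X_y=0$ for $y\notin O$ and $X_yX_{y'}=X_{y'}X_y$ for $y\in S$, $y'\in S'$. It has a basis consisting of the products of a word in $S$ and a word in $S'$ of total length at most $c$. Formulas \eqref{prod} and \eqref{fix} hold in $R'$ for subsets of $O$, with the same proofs. Let $\phi\colon R_c\to R'$ be the natural map. Let $\phi_S$ and $\phi_{S'}$ be obtained from $\phi$ by sending the variables outside $S$ and $S'$ respectively to zero. Their images commute, so $\psi(r)=\phi_S(r)\phi_{S'}(r)$ defines a homomorphism from $U_c$ to the unit group of $R'$. Both $\phi$ and $\psi$ commute with $C$. They agree on $Y$, and hence on $F_c$.

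By \eqref{cob} they agree on $v^{-1}\,{}^gv$. This means that $w'=\phi(v)\psi(v)^{-1}$ is fixed by $C$. Now
\[m_O(v)=m_O\bigl(w'\psi(v)\bigr)=\sum_{Z\subseteq O}m_Z(w')\,m_{O\setminus Z}\bigl(\psi(v)\bigr).\]
Since $\bar v$ is fixed by $C$, the summands are constant on the $C$-orbits of subsets $Z$. Modulo $p$ only the $C$-invariant subsets contribute, and by \eqref{fix} only $Z=\varnothing$ remains. Its summand is $m_O(\psi(v))=m_S(v)m_{S'}(v)$.

\textbf{Step~2:} $m_S(v)\equiv0$.\\
For $\alpha_1,\ldots,\alpha_p\in\Hom(F,\FF_p)$ there is a ring homomorphism
\[R_c\to\FF_p[t_1,\ldots,t_p]/(t_1^2,\ldots,t_p^2),\qquad f\mapsto\prod_{j=1}^p\bigl(1+\alpha_j({}^{g^j}f)\,t_j\bigr)\quad(f\in F),\]
because $c\ge p$. Let $\beta(\alpha_1,\ldots,\alpha_p)$ be the coefficient of $t_1\ldots t_p$ in the image of $v$. It depends only on $\bar v$. If we write $v$ as a finite sum $\sum_{f\in F}b_ff$ with $b_f\in\ZZ_p$, then
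\[\beta(\alpha_1,\ldots,\alpha_p)=\sum_fb_f\prod_{j=1}^p\alpha_j({}^{g^j}f).\]
So $\beta$ is multilinear. Since $g$ fixes $\bar v$, it is invariant under cyclic permutation of its arguments. Hence $\alpha\mapsto\beta(\alpha,\ldots,\alpha)$ is additive, as the mixed terms come in orbits of length $p$. This map is therefore an element of the dual space $V/pV$ of $\Hom(F,\FF_p)$. It is fixed by $D_i$, because $D_i$ commutes with $g$ and fixes $\bar v$. Thus it is zero. If $\alpha$ is the exponent sum in some $y\in S$, then $\beta(\alpha,\ldots,\alpha)$ is $m_S(v)$ modulo $p$. This proves Step~2 and the claim.

By \eqref{cob} we have $z_i(x)=(v_iu_i)^{-1}\,{}^x(v_iu_i)$. Since $z_1=z_2$ on $P$, the element $w=v_1u_1(v_2u_2)^{-1}$ is fixed by $P$. With $u=u_1u_2^{-1}\in F_c$ we have $v_1u=wv_2$. So $\bar v_1$, $\bar v_2$, $\bar w$ and $\bar u$ are all fixed by $P$. The only $P$-invariant subsets of $O$ are $\varnothing$ and $O$. Hence \eqref{prod} gives
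\[m_O(v_1)+m_O(u)\equiv m_O(w)+m_O(v_2).\]
By the claim and \eqref{fix}, we get $m_O(u)\equiv0$. Since $u_y$ is constant on $O$, \eqref{grp} shows that $u_y\equiv0$ for $y\in O$. The orbit $O$ was arbitrary, so $u$ lies in the Frattini subgroup $\Phi(F_c)$. Now \eqref{cob} shows that $u_1\sigma(xF)u_1^{-1}=x$ in $\Pi_c/\Phi(F_c)$ for all $x\in A_1\cup A_2$. But these elements generate $\Pi_c/\Phi(F_c)$, which is larger than $Q$. This contradiction proves (i).

(ii) Let $c=p$ and $e=2$. The Magnus map $F\to R_c/pR_c$ factors through $N$. By \eqref{grp} and \eqref{fix}, we have $\C_N(P_i)\le\Phi(N)$. Suppose that $P$ lies in a complement $L$ of $N$ in $G$. For $d\in D_i$ choose $n\in N$ with $nd\in L$. Both $d$ and $nd$ centralize $P_i$, so $n\in\Phi(N)$. Hence $L\Phi(N)$ contains $P$, $D_1$ and $D_2$. It follows that $L\Phi(N)=G$, which is impossible.

(iii) Let $A$ be the Frobenius group of order $\ell p$, acting transitively on a set $Y$ of $\ell$ points. Let $C$ be the stabilizer of $y_0\in Y$. Let $M$ be the group generated by the elements $1+X_y$ of $R_p/pR_p$. This is a $p$-group of class at most $p$. Put $N=\{u\in M:\sum_yu_y\equiv0\}$, $G=N\rtimes A\le M\rtimes A$ and $H=NC$. For $x=1+X_{y_0}$, both $A$ and ${}^xA$ are complements of $N$ in $G$ which meet $H$ in $C$. If they were conjugate in $G$, then $A$ would fix some $u\in Nx$. The exponents $u_y$ would be equal and non-zero modulo $p$. This contradicts \eqref{grp} and \eqref{fix} for a regular $C$-orbit.
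\end{proof}

The counterexamples needed for Theorem~\ref{dual} also come from free products. We use a theorem of Herfort and Ribes~\cite{HR} on a free pro-$p$ product with finitely many factors $B_i$: every element of finite order lies in a conjugate of some $B_i$, and $B_i\cap{}^gB_j=1$ unless $i=j$ and $g\in B_i$.

\begin{proof}[Proof of Theorem~\ref{dual}]
Proposition~\ref{all} shows that (1) implies (2), and (2) clearly implies (3). Assume (3), and let $p\in\pi$ divide $|Q|$. Extend the inclusion $Q_0\to Q$ to an epimorphism from $\Pi=Q_0*\ZZ*\ldots*\ZZ$ onto $Q$. By Kurosh's subgroup theorem, its kernel $F$ is free of finite rank. Let $\hat\Pi=\varprojlim_c\Pi/\gamma_{c+1}(F)F^{p^c}$, and let $\hat F$ be the kernel of $\hat\Pi\to Q$. Condition (3) applies to each of these finite quotients. Hence $\hat F$ has a complement $L$ in $\hat\Pi$.

Let $x\in L$ have order $p$, and let $\Lambda$ be the preimage in $\Pi$ of $\langle x\hat F\rangle\le Q$. By Kurosh's theorem, $\Lambda$ is the free product of a free group and the groups $B_t=\Lambda\cap{}^tQ_0$, where $t$ runs through representatives of $\Lambda\backslash\Pi/Q_0$. Each $B_t$ has order $1$ or $p$. The group $\hat\Lambda=\hat F\langle x\rangle$ is the pro-$p$ completion of $\Lambda$, so it is the corresponding free pro-$p$ product. As a $\hat\Lambda$-set, $\hat\Pi/Q_0$ is the disjoint union of the sets $\hat\Lambda/B_t$. By the theorem of Herfort and Ribes, $x$ has exactly one fixed point on $\hat\Pi/Q_0$.

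Let $P\in\Syl_p(L)$. The fixed point of a central element of order $p$ is fixed by $P$. It is then the unique fixed point of every subgroup $1\ne S\le P$, and so it is fixed by $\N_L(S)$. Passing to $Q$ and conjugating, we see that $Q_0$ contains a Sylow $p$-subgroup of $Q$, and also $\N_Q(S)$ for every $p$-subgroup $1\ne S\le Q_0$. In particular, $p\nmid|Q:Q_0|$.

Suppose that $Q_0\cap{}^gQ_0$ has a non-trivial Sylow $p$-subgroup $S$ for some $g\in Q$. Then $\N_Q(S)\le Q_0\cap{}^gQ_0$, and hence $S\in\Syl_p(Q)$. Both $S$ and ${}^{g^{-1}}S$ are Sylow subgroups of $Q_0$. Therefore $g\in\N_Q(S)Q_0=Q_0$. This proves (1).
\end{proof}

For some quotients no bound on the class is needed in Theorem~\ref{main}. We have seen this when $H$ is normal, and it also holds in the situation of Theorem~\ref{dual}. On the other hand, the bound is needed already for a product of two Frobenius groups. We do not know where the dividing line lies.

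\begin{Prob}
Determine the finite groups $Q$ with the following property: if $N$ is a normal $p$-subgroup of $G$ with $G/N\cong Q$, and $N$ has a stable complement in a Sylow $p$-subgroup of $G$, then $N$ has a complement in $G$.
\end{Prob}

\end{document}
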